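# AN ERROR BOUND FOR THE PERTURBATION THEORY OF DENSE CLASSICAL SOLIDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** An error bound is proved for first-order perturbation theory about the hard-sphere fcc solid near close packing. Let $t$ be the width of the soft core divided by the mean gap between neighbors, and let $\varepsilon$ be the strength of the attraction in units of $k_BT$. The error in the free energy per particle is at most $C(t^2+\varepsilon)^2k_BT$, with $C$ independent of the size of the crystal and of the shape of the well. No decay of correlations is assumed, and the particles are not pinned to their sites. The bound is established in the close-packing limit and then transferred, with a controlled remainder, to a defect-free crystal at finite compression.

---

Much of our understanding of simple liquids comes from regarding them as perturbed hard spheres. The attraction is averaged over a repulsive reference system, and the repulsion is replaced by a hard core of suitable diameter [1,2]. For a core of relative width $\xi$, Andersen, Weeks and Chandler (AWC) argued that their diameter leaves a free-energy error of order $\xi^4$ [2].

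Rascón, Mederos and Navascués (RMN) carried this scheme over to solids [3]. Their structural input is the averaged cavity function $\tilde y(r)$ of the hard-sphere crystal, and they again find the order $\xi^4$. Later work improved the reference functional [4], added approximate second-order terms [5], and compared the diameter criteria with simulation [6].

To our knowledge, however, the accuracy of the solid theory still rests on power counting and numerical tests. Power counting assumes that the neglected terms are extensive. These terms are sums of correlations over the whole sample, and in a crystal phonons make correlations long-ranged. Even a finite second-order coefficient would not bound the remainder at fixed attraction in the thermodynamic limit. Low-density expansions do not reach the solid. The classical results for gradient fields require a uniformly convex part in the interaction [7], which hard spheres lack.

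In this Letter we bound the whole remainder, for the core and the attraction together. We work first in the close-packing limit of Salsburg and Wood [8], a standard setting for the hard-sphere solid [9]. The essential outside input is the recent proof of the Kannan–Lovász–Simonovits (KLS) conjecture [10].

Consider $N=n^3$ particles on a periodic fcc lattice whose sites $x$ have unit nearest-neighbor distance. Particle $x$ is located at $(d+h)x+hu_x$, and $u$ is taken modulo translations. For each of the $M=6N$ bonds $b=(x,x+a_b)$, put

$$\Delta_bu=u_{x+a_b}-u_x,\qquad (Au)_b=a_b\cdot\Delta_bu,\qquad g_b=1+(Au)_b .$$

As $h/d\to0$, the length of the bond becomes $d+hg_b$. We call $g_b$ its gap.

Write the potential as $\phi_r+\phi_p$. The core is specified by $e^{-\beta\phi_r(r)}={\rm Prob}(d+\xi d\,\eta\le r)$. Here $\eta$ has mean zero and a density $e^{-V}$ on an interval contained in $[-1,1]$, with $V''\ge\kappa>0$. Thus $d$ is the Barker–Henderson diameter. Set $t=\xi d/h$ and $e(s)={\rm Prob}(t\eta\le s)$, so that $t=0$ is the hard core.

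The perturbation is $\beta\phi_p(d+hs)=W(s)$. As in the usual splitting [2], $W$ equals a constant $W_0$ for $s\le t$. It vanishes at infinity and has total variation $\varepsilon$, but is otherwise arbitrary. Apart from the trivial factor $h^{3N-3}$, the limiting partition function is

$$Q=\int du\prod_b e(g_b)\,e^{-W(g_b)} .\tag{1}$$

With $\theta$ the step function and $\sigma\in\mathbb R^M$, define

$$Z(\sigma)=\int du\prod_b\theta(g_b-\sigma_b),\qquad Z_0=Z(0),\qquad z(s)=\frac{Z(s1_b)}{Z_0},\qquad y=-z' .$$

The function $y$ is the scaled first peak of $\tilde y$. It does not depend on $b$, by symmetry. First-order theory replaces $Q$ by $Q_1$, where

$$\ln Q_1=\ln Z_0+M\int y\,(e-\theta)\,ds-M\int y\,e\,W\,ds .\tag{2}$$

Our main result is the following. *There are constants $t_0>0$, $n_0$ and $C$, depending only on $\kappa$, such that for all $t\le t_0$, $n\ge n_0$ and $W$,*

$$|\ln Q-\ln Q_1|\le CN\,(t^2+\varepsilon)^2 .\tag{3}$$

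*The same bound holds when the reference diameter is fixed by the AWC–RMN criterion. In the interacting crystal (1), moreover,*

$$|{\rm Prob}(g_b>s)-z(s)|\le C(t^2+\varepsilon)\qquad(s\ge t).\tag{4}$$

From now on $C$ and $c$ are positive constants depending at most on $\kappa$. By approximation we may take $V$ smooth on a closed interval.

Give each bond its own $\eta_b$, and call $q_b=g_b-t\eta_b$ its clearance. The reference system ($W=0$) becomes the measure $\mu$ with density proportional to $\prod_b e^{-V(\eta_b)}$ on the polytope $\Omega$ where all $q_b\ge0$. Its partition function is $Z_t=\mathbb E Z(t\eta)$, where $\mathbb E$ averages over independent $\eta_b$. We denote $\mu$-averages by $\langle\cdot\rangle$, and give $\Omega$ the Euclidean metric of the coordinates $(q,\eta)\in\mathbb R^{2M}$.

The measure $\mu$ is log-concave, and we use the following standard facts [11].

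- Marginals of log-concave measures are log-concave.
- A nonnegative log-concave variable of mean $m$ is below $s$ with probability at most $Cs/m$.
- The higher moments of a log-concave variable are controlled by its first absolute moment.
- In fixed dimension, a log-concave density is at most $C(\det{\rm Cov})^{-1/2}$.
- A centered log-concave density on the line, of standard deviation $v$, is at most $Cv^{-1}e^{-c|s|/v}$.

We begin with two properties of the lattice. Represent it as $\{x\in\mathbb Z^4:\sum x_i=0\}$, with a step in direction $ij$ raising $x_i$ and lowering $x_j$ by one. The first property is Korn's inequality,

$$\sum_b|\Delta_bu|^2\le C|Au|^2 .\tag{5}$$

In a Fourier mode with phases $\varphi_i$, direction $ij$ carries the weight $|e^{i\varphi_i}-e^{i\varphi_j}|^2$. By the triangle inequality, the pairs with at least a quarter of the largest weight form a connected graph on the four indices. Their directions therefore span space, which proves (5). Translation invariance gives $\langle g_b\rangle=1$. Hence $q_b$ and, by (5), $\Delta_bu$ have bounded moments of every order.

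The second property is that a linear relation $\sum_b\omega_b(Au)_b\equiv0$ of finite support involves at least twelve bonds. Force balance along $x_1$ reads

$$\nabla_{12}\omega_{12}+\nabla_{13}\omega_{13}+\nabla_{14}\omega_{14}=0,$$

where $\nabla_{ij}$ is the lattice difference in direction $ij$. Similar equations hold for the other indices.

Summing over a plane $x_2={\rm const}$ shows that the plane sums of $\omega_{12}$ are all equal, and hence zero. The same is true for the planes $x_1={\rm const}$. So if direction 12 is present it has at least two bonds. If it has fewer than four, their base points lie on one line parallel to 34. That is impossible when direction 13 is absent, because $\omega_{12}$ then sums to zero on every line parallel to 14.

Thus a present direction has at least four bonds whenever a direction sharing an index with it is absent. Also, no index belongs to exactly one present direction. The present directions therefore form a triangle, a four-cycle, five pairs or all six pairs. These cases require at least 12, 16, 18 and 12 bonds, respectively.

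It follows that any eleven rows of $A$ are independent for large $n$. Let $B_b$ be the ball of radius 12 about $b$. For any set $\mathcal S$ of at most ten other bonds, there is a displacement $v_{b,\mathcal S}$ supported in $B_b$ that raises $g_b$ by one and leaves the gaps in $\mathcal S$ unchanged. Otherwise the rows restricted to $B_b$ would satisfy a relation involving $b$, whose connected component through $b$ would be a relation among at most eleven bonds.

Next we show that, for any set $\mathcal S$ of at most thirteen bonds with independent rows,

$$\text{the joint density of }(q_b)_{b\in\mathcal S}\text{ is at most }C.\tag{6}$$

A combination of these clearances with a unit coefficient vector depends on some $u_x$ with a coefficient of size at least $c$. With probability at least $1/2$, all twelve clearances at $x$ exceed a small constant. Given the other variables, $u_x$ is then uniform on a convex set containing a ball of fixed radius. So the combination has variance at least $c$, and (6) follows from the bound on log-concave densities.

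The proof is unchanged if some $q_b$ are replaced by $g_b$. It also applies to the uniform measure defining $Z(\sigma)$ whenever its mean clearances are at least $c$.

We can now construct a local motion that opens one contact without disturbing the others. Let $\mathcal N_b$ be the set of bonds other than $b$ that touch $B_b$, and define

$$\lambda_b^{-2}=\sum_{\mathcal S\subset\mathcal N_b,\ |\mathcal S|=11}\Big(\sum_{b'\in\mathcal S}q_{b'}^2\Big)^{-1}.$$

By (6),

$${\rm Prob}(\lambda_b<s)\le Cs^{11},\qquad\langle\lambda_b^{-k}\rangle\le C\quad(k\le10).\tag{7}$$

Take a smooth $\chi$, with values in $[0,1]$, equal to 1 on $[0,\frac18]$ and to 0 beyond $\frac14$. Put

$$D_b=\sum_{\mathcal S\subset\mathcal N_b,\ |\mathcal S|\le10}v_{b,\mathcal S}\prod_{b'\in\mathcal S}\chi(q_{b'}/\lambda_b)\prod_{b'\in\mathcal N_b\setminus\mathcal S}\big[1-\chi(q_{b'}/\lambda_b)\big].$$

Eleven clearances in $\mathcal N_b$ cannot all be below $\lambda_b/4$, so the weights sum to one. Hence $(AD_b)_b=1$, while $(AD_b)_{b'}=0$ near every other face $q_{b'}=0$. By homogeneity, the $k$th derivatives of $D_b$ are $O(\lambda_b^{-k})$.

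The divergence theorem in $u$, at fixed $\eta$, gives

$$\langle D_b\cdot\nabla F+F\,{\rm div}D_b\rangle=-\langle\delta(q_b)F\rangle .\tag{8}$$

In the same way, with $q=g-\sigma$, differentiating $\int du\,F(q)\prod\theta(q)$ with respect to $\sigma_b$ replaces $F$ by

$$\mathcal D_bF=\sum_{b'\ne b}\frac{\partial}{\partial q_{b'}}\big[(AD_b)_{b'}F\big].\tag{9}$$

We use at most five such derivatives. The singular sets cause no difficulty: cutting them off at $\lambda<s$ produces errors $O(s^{11-k})$ after $k$ derivatives.

The local functions $\Psi_b^k=\mathcal D_b^k1$ satisfy $|\Psi_b^k|\le C\lambda_b^{-k}$ and $|\nabla\Psi_b^k|\le C\lambda_b^{-k-1}$. If $b$ and $b'$ are farther apart than a fixed distance, then $\mathcal D_b^k\mathcal D_{b'}^j1=\Psi_b^k\Psi_{b'}^j$.

The contact density $p=\langle\delta(q_b)\rangle=-\langle{\rm div}D_b\rangle$ lies in $[\frac13,1]$. Indeed, the divergence theorem applied to the vector field $u$ gives

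$$3N-3=\sum_b\langle\delta(q_b)(1-t\eta_b)\rangle .$$

To control the phonons, we need to know that a given contact can almost always be closed by a local rearrangement. Precisely, for each $\alpha>0$ there is a $C_\alpha$ such that, for small $t$ and large $n$, every $w\in H^1(\Omega)$ vanishing on the face $q_b=0$ satisfies

$$\langle w\rangle^2\le C_\alpha\langle|\nabla w|^2\rangle+2\alpha\langle w^2\rangle .\tag{10}$$

Let $b$ start at the origin. We choose three lengths $\ell\ll L\ll R$, in that order, and require $t\le R^{-6}$.

First, let $\bar u$ be the average of $u$ over the translations in a primitive box of side $L$. Its gaps $\bar g$ are averages of those of $u$. Let $G$ be the linear map given by the three primitive differences of $\bar u$ at the origin. With probability at least $1-\alpha/4$, we have $|G|\le C_\alpha$ and the gaps $\bar g$ at the origin exceed $c_\alpha$. These constants do not depend on $L$. A lattice step changes a fraction $O(1/L)$ of the box, so within distance $\ell+2$ the differences $\Delta_{b'}\bar u-Ga_{b'}$ have root mean square $O(\ell/L)$.

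Second, subtract $\chi_1(x)Gx$ from $\bar u$. Here $\chi_1$ equals 1 for $|x|\le2$, vanishes for $|x|\ge\ell$, and obeys $|x||\nabla\chi_1|\le C/\ln\ell$. The gaps become

$$(1-\chi_1)\bar g+\chi_1+O(|G|/\ln\ell),$$

up to the differences just estimated. Choose $\ell$ and then $L$ large. With probability at least $1-\alpha/2$, all gaps within distance $\ell+2$ then exceed a positive constant, and those at the origin are within $0.01$ of 1. Now move the particle at the origin by $\frac32a_b$. This makes $g_b<-0.4$. The other eleven gaps stay above $0.2$, since their bonds make angles of at least $60^\circ$ with $a_b$.

Third, join $\bar u$ to $u$ by using $u-\chi_2(u-\bar u)$, where $\chi_2=\min\{1,(2-|x|/R)_+^{16}\}$. The gaps of this field are

$$(1-\chi_2)g+\chi_2\bar g+O(|\nabla\chi_2||u-\bar u|).$$

With probability tending to one as $R\to\infty$, the following hold throughout $|x|\le2R+3$:

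$$|u-\bar u|\le R^{1/4},\qquad R^{-4}\le g\le R,\qquad\bar g\ge R^{-1/4}.$$

The first two statements follow from the moment bounds, (6) and a union bound. The third can fail at a given bond only if thirteen prescribed disjoint bonds have clearances $O(L^3R^{-1/4})$. By (6), its total failure probability is at most $C_LR^{3-13/4}$.

Where $2-|x|/R\ge R^{-1/4}$, the error in the gap is $O(\chi_2R^{-1/2})$. Elsewhere it is $O(R^{-9/2})$. All these gaps therefore exceed $R^{-4}/2$.

Since $\chi_2=1$ for $|x|\le R$, the second and third steps can be combined. They give a displacement supported in $|x|\le2R$ that makes $q_b$ negative and leaves every other clearance touching this ball above $R^{-4}/3$. The segment from the original configuration to the new one meets the face $q_b=0$ at a point where those clearances still exceed $R^{-4}/3$.

Now fix $\eta$ and the displacements outside the ball. The conditional measure is uniform on a convex slice of fixed dimension. With probability at least $1-\alpha$, this slice contains a half-ball of radius $c_\alpha$ centered on the face. It also has diameter at most $C_\alpha$, because the sum of the gaps along each lattice line crossing the ball is fixed.

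On such slices, the Friedrichs inequality on the half-ball and the Poincaré inequality on the slice give $\int w^2\le C_\alpha\int|\nabla w|^2$. The remaining slices contribute at most $(\alpha\langle w^2\rangle)^{1/2}$ to $|\langle w\rangle|$. This proves (10).

Let $\Lambda$ be the best constant in ${\rm Var}\,F\le\Lambda\langle|\nabla F|^2\rangle$. It is finite because $\Omega$ is bounded and convex. The KLS theorem (Theorem 1.1 of [10]) states that every log-concave probability measure, in any dimension, satisfies

$$\Lambda\le C_{\rm KLS}\|{\rm Cov}\|_{\rm op}$$

with a universal constant.

We estimate the covariance by the Bochner–Hörmander method. Let $\mathcal L$ be the diffusion generator of $\mu$ with Neumann boundary conditions. By convexity, the solution of $-\mathcal L\psi=f-\langle f\rangle$ lies in $H^2$ and obeys $\langle\|\nabla^2\psi\|_{\rm HS}^2\rangle\le{\rm Var}f$ [12]. The definition of $\Lambda$ gives $\langle|\nabla\psi|^2\rangle\le\Lambda\,{\rm Var}f$.

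Take $f=\sum_bc_bq_b$ with $\sum c_b^2=1$, and let $w_b$ be the $q_b$ component of $\nabla\psi$. The Neumann condition says that $w_b$ vanishes on $q_b=0$. Since ${\rm Var}f=\sum c_b\langle w_b\rangle$, Eq. (10) yields

$$({\rm Var}f)^2\le\sum_b\langle w_b\rangle^2\le(C_\alpha+2\alpha\Lambda)\,{\rm Var}f .$$

The marginal of $\eta$ is $\prod e^{-V(\eta_b)}$ times a log-concave function. Its covariance is therefore at most $1/\kappa$, by the Brascamp–Lieb inequality [13]. Hence $\Lambda\le2C_{\rm KLS}(C_\alpha+2\alpha\Lambda+1/\kappa)$. The choice $\alpha=1/(8C_{\rm KLS})$ gives

$${\rm Var}\,F\le C\langle|\nabla F|^2\rangle ,\tag{11}$$

uniformly in $n\ge n_0$ and $t\le t_0$.

We turn to the attraction. Inequality (11) alone does not suffice, because an attractive well destroys log-concavity and changes the measure by an extensive relative entropy. We shall prove that every probability measure $\nu$, with relative entropy $H$ with respect to $\mu$, satisfies

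$$\sum_b|\nu(g_b>s)-\mu(g_b>s)|\le C\sqrt{MH}\qquad\text{for every }s.\tag{12}$$

We may assume $0<H\le M$ and, by approximation, that $\nu$ has a smooth positive density on $\Omega$. The Brenier map $T$ from $\mu$ to $\nu$ is then the gradient of a convex function, smooth in the interior and continuous up to the boundary [14].

Let $w_b$ and $w_b^\eta$ now denote the changes of $q_b$ and $\eta_b$ under $T$. Split $S=DT-1$ spectrally as $S_1+S_2$, with $S_2$ containing the eigenvalues above 1.

We follow the transport computation of Cordero-Erausquin [15], retaining the boundary terms. With $\mathcal V=\sum V(\eta_b)$, the change of variables gives

$$H=\langle\mathcal V\circ T-\mathcal V-\ln\det DT\rangle .$$

The quantity $\langle\nabla\mathcal V\cdot(T-{\rm id})-{\rm tr}S\rangle$ is the inward flux of $T-{\rm id}$ through the boundary. This flux is nonnegative on every face, since $T$ maps $\Omega$ into itself. Using $V''\ge\kappa$ and $s-\ln(1+s)\ge c\min(s^2,|s|)$, we obtain

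$$\frac\kappa2\sum_b\langle(w_b^\eta)^2\rangle+\sum_b\langle\delta(q_b)|w_b|\rangle+c\,\big\langle\|S_1\|_{\rm HS}^2+{\rm tr}S_2\big\rangle\le H .\tag{13}$$

Suppose that vector fields $X_b$ and $Y_b$ satisfy $\sum X_b\otimes X_b\le C$ and $\sum Y_b\otimes Y_b\le\Gamma^2$ pointwise. The Cauchy–Schwarz inequality, applied separately to $S_1$ and $S_2$, then gives

$$\sum_b\langle|X_b\cdot SY_b|\rangle\le C\Big(H\sum_b\langle|Y_b|^2\rangle\Big)^{1/2}+C\Gamma H .\tag{14}$$

Let $m_b$ stand for either $\min(1,|w_b|)$ or $\min(1,|w_b|+t|w_b^\eta|)$. In both cases $\nabla m_b=SX_b$, with $X_b$ as above. Taking $Y_b=D_b$ in (14),

$$\sum_b\langle|D_b\cdot\nabla m_b|\rangle\le C\sqrt{MH}.\tag{15}$$

We also claim that, for $f_b={\rm div}D_b$ and for $f_b=1/\lambda_b$,

$$\sum_b|{\rm Cov}(m_b,f_b)|\le C\sqrt{MH}.\tag{16}$$

Put $J=(M/H)^{1/20}$ and $\tilde f_b=f_b[1-\chi(J\lambda_b)]$. By (7),

$$\langle|f_b-\tilde f_b|\rangle\le C\sqrt{H/M},\qquad|\nabla\tilde f_b|\le CJ^2,\qquad\langle|\nabla\tilde f_b|^2\rangle\le C .$$

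For the semigroup $P_\vartheta=e^{\vartheta\mathcal L}$ we have

$${\rm Cov}(m_b,\tilde f_b)={\rm Cov}(m_b,P_{\vartheta_0}\tilde f_b)+\int_0^{\vartheta_0}\langle\nabla m_b\cdot\nabla P_\vartheta\tilde f_b\rangle\,d\vartheta .$$

For a convex potential on a convex domain, $P_\vartheta$ does not increase Lipschitz constants [12]. By locality, every combination $\sum c_b\tilde f_b$ with $\sum c_b^2=1$ has Lipschitz constant at most $CJ^2$. So $Y_b=\nabla P_\vartheta\tilde f_b$ satisfies the hypothesis of (14) with $\Gamma=CJ^2$. In addition, $\langle|Y_b|^2\rangle\le Ce^{-2\vartheta/\Lambda}$. The left side of (16) is therefore at most

$$C\big(\sqrt{MH}+\vartheta_0J^2H+Me^{-\vartheta_0/\Lambda}\big).$$

Choosing $\vartheta_0=\Lambda\ln(1+M/H)$ and using $\Lambda\le C$ proves (16).

Equation (8) with $F=m_b$ can be written as

$$p\langle m_b\rangle=\langle\delta(q_b)m_b\rangle+\langle D_b\cdot\nabla m_b\rangle+{\rm Cov}(m_b,{\rm div}D_b).$$

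For the first choice of $m_b$, Eqs. (13), (15) and (16) give $\sum\langle m_b\rangle\le C\sqrt{MH}$. The first term of (13) extends this to the second choice, which we use from here on. Equation (16) then also gives $\sum\langle m_b/\lambda_b\rangle\le C\sqrt{MH}$.

Finally, apply (8) to $F=(g_b-s+m_b)_+-(g_b-s-m_b)_+$, which lies between 0 and $2m_b$. The boundary term is nonpositive, so

$$\mu(-m_b<g_b-s\le m_b)\le2\langle m_b|{\rm div}D_b|\rangle+2\langle|D_b\cdot\nabla m_b|\rangle .$$

The map $T$ can carry $g_b$ across $s$ only on this event or where $m_b=1$. Summing over $b$ proves (12).

Now put $U=\sum_bW(g_b)$ and $\nu\propto e^{-U}\mu$. Then $\ln\langle e^{-U}\rangle=-\nu(U)-H$. Integrating (12) against $dW(s)$, and using Jensen's inequality for the lower bound, we find

$$0\le\ln(Q/Z_t)+\langle U\rangle\le C\varepsilon\sqrt{MH}-H\le C\varepsilon^2M .\tag{17}$$

This holds at every strength of the attraction. It also shows that $H\le C\varepsilon^2M$.

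It remains to relate the soft reference system to hard spheres. Introduce the Stein kernel

$$\tau(s)=e^{V(s)}\int_{s'>s}s'e^{-V(s')}ds',$$

for which $\mathbb E[\eta f(\eta)]=\mathbb E[\tau(\eta)f'(\eta)]$. Convexity of $V$ gives $|V'\tau|\le1$. To see this, use the displayed integral where $V'\ge0$, and the equivalent integral over $s'<s$ elsewhere. Since $\tau'=-s+V'\tau$ and $\tau$ vanishes at the endpoints, both $|\tau'|$ and $\tau$ are at most 2.

With $\partial_b=\partial/\partial\sigma_b$, define

$$[f,k]_t=\frac{\mathbb E[f(\eta_b)\,\partial_b^kZ(t\eta)]}{Z_t}=\langle f(\eta_b)\Psi_b^k\rangle .$$

One integration by parts in each $\eta_b$ gives

$$\frac{d\ln Z_t}{dt}=Mt\,[\tau,2]_t .\tag{18}$$

Differentiate $[f,k]_t$ for $k=2,3$, integrate by parts in every $\eta_{b'}$ with $b'\ne b$, and average over $b$. For distant bonds the derivatives factorize. For the bounded number of nearby bonds, both the true term and the factorized one are $O(1)$, by (7) and (9). Thus

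$$\frac d{dt}[f,k]_t=[\eta f,k+1]_t+\frac tM{\rm Cov}\Big(\sum_bf(\eta_b)\Psi_b^k,\ \sum_b\tau(\eta_b)\Psi_b^2\Big)+O(t).\tag{19}$$

For $f=\tau$ or $f=\eta\tau$, the mean square gradient of either sum is at most $C\sum_b\langle1+\lambda_b^{-8}\rangle\le CM$. By (11), the covariance term is $O(t)$. This is the estimate that power counting takes for granted.

Equation (19) with $k=3$ gives $[\eta\tau,3]_t=[\eta\tau,3]_0+O(t)$. With $k=2$ it then gives

$$[\tau,2]_t=[\tau,2]_0+t[\eta\tau,3]_0+O(t^2).$$

Since $\mathbb E\tau=\mathbb E\eta^2$ and $\mathbb E[\eta\tau]=\mathbb E\eta^3/2$, integration of (18) yields

$$\frac1M\ln\frac{Z_t}{Z_0}=\frac{t^2}2\,\mathbb E\eta^2\,z''(0)+\frac{t^3}6\,\mathbb E\eta^3\,z'''(0)+O(t^4).\tag{20}$$

To identify the right side, we need the first four derivatives of $z$ to be bounded on a fixed interval $|s|\le s_0$. Log-concavity gives $z(s)\le e^{-ps}\le C$ there, with $p=y(0)$. If $s_0$ is small, then for any $b'$ the hard-sphere measure gives probability at least $1/2$ to $g_b,g_{b'}\ge2s_0$. The measure defining $Z(s1_b)$ therefore has all its mean clearances above $c$. So (7) applies to it, and (9) bounds the derivatives.

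By Taylor's theorem, (20) now reads

$$\frac1M\ln\frac{Z_t}{Z_0}=\mathbb Ez(t\eta)-1+O(t^4)=\int y\,(e-\theta)\,ds+O(t^4).\tag{21}$$

The structure is treated in the same way. For $s\ge t$, the quantity $Z_t\,\mu(g_b>s)$ is the average of $Z(\sigma)$ with $\sigma_b=s$ and all other $\sigma_{b'}=t\eta_{b'}$. In its $t$ derivative, nearby bonds contribute $O(t)Z_t$, by (6) with $g_b$ in place of $q_b$. In the terms from distant bonds, (8) allows us to replace the indicator of $g_b>s$ by

$$\Phi_b=-(g_b-s)_+\,{\rm div}D_b .$$

This function is local and has bounded $H^1$ norm. Consequently

$$\frac d{dt}\mu(g_b>s)=\frac tM{\rm Cov}\Big(\sum_b\Phi_b,\ \sum_b\tau(\eta_b)\Psi_b^2\Big)+O(t)=O(t),$$

and so

$$\mu(g_b>s)=z(s)+O(t^2).\tag{22}$$

We have $\int ye\,ds=1+O(t^2)$, and $dW$ is supported on $s\ge t$. Equation (22) therefore gives

$$\frac{\langle U\rangle}M=W_0+\int\mu(g_b>s)\,dW(s)=\int yeW\,ds+O(\varepsilon t^2).$$

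Together with (17) and (21), this proves (3). Equations (12) and (22), with $H\le C\varepsilon^2M$ and the equivalence of all bonds, prove (4).

The AWC–RMN prescription instead uses spheres of diameter $d+hs_*$. By scaling, their partition function is $(1-s_*)^{3N-3}Z_0$, and their cavity function is

$$y_*(s)=\frac1{1-s_*}\,y\Big(\frac{s-s_*}{1-s_*}\Big).$$

The criterion is $\int y_*(s)[e(s)-\theta(s-s_*)]\,ds=0$. It has a root, and every root lies in $[-t,t]$. Since $e-\theta$ has zero integral and $y$ has bounded derivatives near zero, the criterion implies

$$\int y(e-\theta)\,ds+y(0)s_*=O(|s_*|t^2+s_*^2).$$

Hence $s_*=O(t^2)$. Because $My(0)=3N-3$, the quantity $(3N-3)\ln(1-s_*)$ equals the second term of (2) up to $O(Nt^4)$. The third term changes by $O(N\varepsilon t^2)$, since $(1+|s|)y(s)$ is bounded for $s\ge-s_0$. So (3) holds for this prescription too, which completes the proof of the main result.

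We now apply the result at finite compression, with the exact interparticle distances. Suppose that $\phi_p$ vanishes beyond $1.2d$. Define the defect-free solid by requiring every Cartesian component of every $\Delta_bu$ to be at most $K$ in absolute value. This restricts only relative displacements of neighbors, so long-wavelength phonons remain. Let $Q_K$ be its configurational integral over $u$. *For $K\ge1$ and $K^2h/d\le c$, and with $t$ and $n$ as before,*

$$|\ln Q_K-\ln Q_1|\le CN\Big[(t^2+\varepsilon)^2+(1+\varepsilon)\big(K^2h/d+e^{-cK}\big)\Big].\tag{23}$$

Under these conditions only nearest neighbors interact. The true scaled gap lies between $g_b$ and $g_b+\gamma$, where $\gamma=CK^2h/d$.

For the upper bound on $Q_K$, drop the restriction, replace $e(g)$ by $e(g+\gamma)$, and replace $W(g)$ by its infimum over $[g,g+\gamma]$. Rescaling $u$ by $1+\gamma$ gives a model of the form (1), to which (3) applies. The Jacobian and the change in (2) are $O(N\gamma(1+\varepsilon))$, again because $(1+|s|)y(s)$ is bounded.

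For the lower bound, let $\nu$ be $\mu$ conditioned on the restriction. Its relative entropy is $H=-\ln\mu(\text{restriction})$. The measure $\nu$ is log-concave and translation invariant. By (5), each component of $\Delta_bu$ is then centered with bounded variance, so its density at $\pm K$ is at most $Ce^{-cK}$. The derivative $-dH/dK$ is the sum of these $6M$ densities, and $H\to0$ as $K\to\infty$. Hence $H\le CMe^{-cK}$.

Replace $W(g)$ by its supremum over $[g,g+\gamma]$. Jensen's inequality, (6) and (12) then give

$$\ln Q_K\ge\ln Z_t-H-\langle U\rangle-C\varepsilon\big(\gamma M+\sqrt{MH}\big).$$

With (21) and (22), this proves (23). If $K$ is a sufficiently large multiple of $\ln(d/h)$, the extra error per particle is $O\big((1+\varepsilon)(h/d)\ln^2(d/h)\big)$, uniformly in $N$.

Two limiting cases correspond to the two kinds of system studied by RMN. For a square well of depth $\varepsilon k_BT$ and width $\ell_w$, Eq. (17) becomes

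$$-C\varepsilon^2\le\frac{\beta(F-F_{HS})}N+6\varepsilon\,[1-z(\ell_w/h)]\le0 .$$

The constant does not depend on $\ell_w/h$. The bound therefore covers the regime in which the well width and the gap are commensurate, where the isostructural transition occurs [16]. RMN also minimize over the density profile. With the exact hard-sphere functional, the Gibbs–Bogoliubov inequality places that minimum between $F$ and the first-order value, so it obeys the same bound.

For a purely repulsive core, Eq. (20) gives

$$\frac{\beta(F-F_{HS})}N=3\,y'(0)\,\mathbb E\eta^2\,t^2+y''(0)\,\mathbb E\eta^3\,t^3+O(t^4).$$

Two pure numbers of the hard-sphere crystal thus determine the correction at every compression in this regime, with no self-consistent diameter. The formula also shows that the expansion parameter of a dense solid is $t=\xi d/h$ rather than $\xi$.

In summary, the formal estimate of RMN has been replaced, for the dense fcc solid, by a proved inequality that is uniform in the system size. It controls the attraction as well as the soft core, allows discontinuous wells, and requires no assumption about correlations. Its scope has three limits. The constants are not evaluated, the core must have a finite blip with the convexity stated above, and the result concerns the defect-free crystal near close packing. Extending the bound down to the melting density remains open.

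---

[1] J. A. Barker and D. Henderson, J. Chem. Phys. **47**, 4714 (1967).

[2] H. C. Andersen, J. D. Weeks, and D. Chandler, Phys. Rev. A **4**, 1597 (1971); J. D. Weeks, D. Chandler, and H. C. Andersen, J. Chem. Phys. **54**, 5237 (1971).

[3] C. Rascón, L. Mederos, and G. Navascués, Phys. Rev. Lett. **77**, 2249 (1996).

[4] V. B. Warshavsky and X. Song, Phys. Rev. E **69**, 061113 (2004).

[5] A. Díez, J. Largo, and J. R. Solana, arXiv:cond-mat/0703434.

[6] E. Attia, J. C. Dyre, and U. R. Pedersen, J. Chem. Phys. **157**, 034502 (2022).

[7] A. Naddaf and T. Spencer, Commun. Math. Phys. **183**, 55 (1997); C. Cotar, J.-D. Deuschel, and S. Müller, *ibid.* **286**, 359 (2009).

[8] Z. W. Salsburg and W. W. Wood, J. Chem. Phys. **37**, 798 (1962).

[9] S.-C. Mau and D. A. Huse, arXiv:cond-mat/9810287; H. Koch, C. Radin, and L. Sadun, arXiv:cond-mat/0506066.

[10] P. Bizeul, B. Klartag, and J. Lehec, arXiv:2610.05474, building on a criterion of Song and Zhang. See also K. Balasubramanian and S. Kasiviswanathan, arXiv:2610.07728.

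[11] S. Brazitikos, A. Giannopoulos, P. Valettas, and B.-H. Vritsiou, *Geometry of Isotropic Convex Bodies* (AMS, Providence, 2014).

[12] P. Grisvard, *Elliptic Problems in Nonsmooth Domains* (Pitman, Boston, 1985), Chap. 3; G. Da Prato and A. Lunardi, J. Differential Equations **198**, 35 (2004). The estimates pass from smooth convex domains to polytopes by approximation.

[13] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[14] L. A. Caffarelli, J. Amer. Math. Soc. **5**, 99 (1992); Commun. Pure Appl. Math. **45**, 1141 (1992).

[15] D. Cordero-Erausquin, *Transport inequalities for log-concave measures, quantitative forms and applications*, arXiv:1504.06147.

[16] P. Bolhuis and D. Frenkel, Phys. Rev. Lett. **72**, 2211 (1994).
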